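\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\title[The dichotomy for densely related groups]{An elementary proof of the dichotomy for densely related groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\RRS}{\mathcal{R}_S(G)}

\begin{document}

\begin{abstract}
Cornulier and Le Boudec proved that a finitely generated group which is center-by-metabelian or nilpotent-by-cyclic is either finitely presented or densely related. Their proof relies on the Bieri--Strebel criterion for finite presentability and on the Bieri--Groves polyhedrality theorem.

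We give a short proof that assumes neither. One cancellation in a free group handles all real characters of a group satisfying a law, which makes polyhedrality unnecessary. The metabelian case then follows by an induction on loops in $\Z^d$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group with a finite generating subset $S$, and write $G=F/N$, where $F$ is the free group on $S$. The elements of $N$ are the \textbf{relations} of $G$. Let $N_n$ be the normal closure in $F$ of the relations of length at most $n$. The \textbf{relation range} $\RRS$, which goes back to Bowditch \cite{Bow}, is the set of $n\ge1$ such that $N_n\neq N_{n-1}$.

\begin{defn}[\cite{CLB}]
The group $G$ is \textbf{densely related} if, for some $c>0$, the set $\RRS$ meets $[n,cn]$ for every $n\ge 1$. Otherwise $G$ is \textbf{lacunary presented}.
\end{defn}

The choice of $S$ is known to be irrelevant. We shall not need this, as our arguments apply to any fixed $S$. Finitely presented groups are lacunary presented, and so are some infinitely presented solvable groups \cite[Prop.\ 1.7]{CLB}. The purpose of this note is to give a simpler proof of the following dichotomy.

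\begin{thm}[Cornulier--Le Boudec {\cite[Th.\ 1.8]{CLB}}]\label{thm-main}
A finitely generated group that is center-by-metabelian (for instance metabelian) or nilpotent-by-cyclic is either finitely presented or densely related.
\end{thm}

On the way we reprove the general result on which it rests. When $G=M\rtimes\Z$, the action of $\Z$ \textbf{contracts into} a subgroup $B\le M$ if, for one of the two generators $\tau$ of $\Z$, we have $\tau B\tau^{-1}\subset B$ and $M=\bigcup_{i\ge0}\tau^{-i}B\tau^i$. In this case $G$ is an ascending HNN-extension of $B$.

\begin{thm}[{\cite[Th.\ 1.10 and 1.11]{CLB}}]\label{thm-law}
If a finitely generated group $G=M\rtimes\Z$ satisfies a law and is lacunary presented, then the action of $\Z$ contracts into a finitely generated subgroup of $M$. In particular $M$ is not an infinite locally finite group.
\end{thm}

In \cite{CLB}, Theorem \ref{thm-law} is obtained by approximating $G$ by HNN-extensions, as in \cite{BS78}, and by finding free subgroups in the associated iterated amalgams. This method deals with homomorphisms onto $\Z$. To produce a suitable one on an infinitely presented metabelian group, two substantial theorems are then quoted, following \cite{BCGS}. The criterion of Bieri and Strebel \cite[Th.\ A]{BS80} provides a homomorphism to $\R$ that obstructs finite presentability. The rational polyhedrality theorem of Bieri and Groves \cite[Th.\ E]{BG84}, proved by valuation theory, allows one to replace it by a homomorphism onto $\Z$.

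\medskip

We work with homomorphisms to $\R$ from the start. Proposition \ref{prop-low} is proved directly in the Cayley graph of $G$, and it removes both the approximating groups and the need for the Bieri--Groves theorem. It is a lacunary counterpart of the theorem that, for a finitely presented group without non-abelian free subgroups, the invariant $\Sigma^1$ meets every pair of opposite characters \cite{BS80,BNS}. The description of $\Sigma^1$ by half-spaces of the Cayley graph, which guides the proof, is due to Bieri and to Meigniez (see \cite{Str}). The idea of evaluating the law on words of length $O(n)$ comes from \cite{CLB}, and our cancellation argument is modelled on the usual proof, by Britton's lemma, that a non-ascending HNN-extension contains a free subgroup $\langle t,hth^{-1}\rangle$.

From Proposition \ref{prop-low} we deduce the metabelian case in the following form, which can also be extracted from the arguments of \cite{CLB}.

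\begin{thm}\label{thm-metab}
If a finitely generated group satisfies a law and is lacunary presented, then all its metabelian quotients are finitely presented.
\end{thm}

The strategy here is that of Bieri and Strebel \cite[\S 3]{BS80}: use the compactness of a sphere, propagate commutation relations by induction on a Euclidean radius, and finish with an argument of P.~Hall. Their induction concerns conjugates by ordered words. It requires collection lemmas to reorder products of such words \cite[Lem.\ 3.2 and 3.4]{BS80}, which are also an input of the recent effective treatment \cite{Jay}. We use a different inductive statement, namely that \emph{all loops} in a ball of $\Z^d$ commute with the commutators of the generators. The collection lemmas are then replaced by the single identity \eqref{eq-square}.

Apart from Hilbert's basis theorem, we use only textbook facts on free groups and finite presentations.

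\subsection*{Outline} Section \ref{sec-law} proves Theorem \ref{thm-law} and the nilpotent-by-cyclic case of Theorem \ref{thm-main}. Section \ref{sec-metab} proves Theorem \ref{thm-metab} and the center-by-metabelian case.

\section{Groups satisfying a law}\label{sec-law}

\subsection{Preliminaries}

We keep the notation $G=F/N$. A \textbf{letter} is an element of $S^{\pm1}\subset F$. Words need not be reduced, $|u|$ is the length of the word $u$, and the prefixes of $u$ include the empty word and $u$ itself.

If $G$ is lacunary presented, then
\begin{equation}\label{eq-gap}
\text{for every integer $C\ge1$ there are arbitrarily large $n$ with $N_{Cn}=N_n$.}
\end{equation}
Indeed, given $n_0\ge1$, some interval $[m,Cn_0m]$ with $m\ge1$ misses $\RRS$, and we take $n=n_0m$.

If $G$ satisfies a law, then it satisfies one in two variables, since every free group of finite rank embeds in the free group of rank two. So there is a non-empty reduced word $w(x,y)$ that vanishes identically on $G$.

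\begin{defn}
Let $\chi:F\to\R$ be a non-zero homomorphism, and let $\mu>0$ be its largest value on a letter. A word is \textbf{$\chi$-low} if each of its prefixes $p$ satisfies $\chi(p)<\mu$.
\end{defn}

Note that $\chi$ and $-\chi$ have the same $\mu$. Homomorphisms $G\to\R$ are also viewed as homomorphisms on $F$.

\subsection{Real characters}

\begin{prop}\label{prop-low}
Assume that $G$ satisfies a law and is lacunary presented, and let $\chi:G\to\R$ be a non-zero homomorphism. Then, after possibly replacing $\chi$ by $-\chi$, every element of $M=\ker\chi$ is represented by a $\chi$-low word.
\end{prop}

\begin{proof}
Rescale $\chi$ so that $\mu=1$, and choose a letter $t$ with $\chi(t)=1$. We call $\chi(g)$ the height of the vertex $g$ of the Cayley graph of $(G,S)$; it changes by at most $1$ along an edge. The group $M$ acts by left translations on the subgraphs spanned by $\{\chi>0\}$ and by $\{\chi<0\}$. Let $M_+\le M$ be the stabilizer of the component of $t$ in the first, and $M_-\le M$ the stabilizer of the component of $t^{-1}$ in the second.

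It is enough to show that
\begin{equation}\label{eq-union}
M=M_+\cup M_-.
\end{equation}
Indeed, no group is the union of two proper subgroups, so after possibly replacing $(\chi,t)$ by $(-\chi,t^{-1})$ we get $M=M_-$. For $g\in M$ we then have $t^{-1}gt\in M_-$, so some path in $\{\chi<0\}$ joins $t^{-1}$ to $t^{-1}g$. The word read along this path represents $g$ and is $\chi$-low.

To prove \eqref{eq-union}, let $h$ be a word representing an element of $M$, and let $w(x,y)$ be a law of $G$. By \eqref{eq-gap} there is $n>\max(|h|,1)$ with $N_{4|w|n}=N_n$. Put $T=t^{2n}$. The relation
\[r=w(T,hTh^{-1})\]
has length at most $4|w|n$, so $r\in N_n$.

Call \emph{level} an odd multiple of $n$, and call \emph{wall} a component of the subgraph spanned by $\{\lambda-n<\chi<\lambda+n\}$, where $\lambda$ is a level. An edge going from a height $<\lambda$ to a height $\ge\lambda$, for some level $\lambda$, lies in a unique wall $W$. We label it by $W$, and the reverse edge by $W^{-1}$. Other edges have no label. Multiplying the labels along a path gives an element of the free group on the set of walls, which is unchanged when backtracks are inserted or deleted.

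A loop of length at most $n$ that crosses a level stays within height $n/2$ of that level. So it lies in one wall, and it crosses the level as often upwards as downwards. Hence every loop of length at most $n$ has trivial label. Since $r\in N_n$, the loop at $1$ reading $r$ has trivial label too.

Now spell $r$ as a sequence of non-zero powers of $T$, with exactly one $h^{\pm1}$ between successive powers, and possibly one at either end. Each piece $T^{\pm1}$ or $h^{\pm1}$ starts at a height in $2n\Z$. A piece $h^{\pm1}$ crosses no level, because $|h|<n$. A piece $T^{\pm1}$ contributes exactly one label $W^{\pm1}$, with the same sign, where $W$ is the wall containing its interior vertices. Thus the label of $r$ is a non-empty word that is trivial in a free group, and two adjacent labels must cancel. Having opposite signs, they come from a subpath reading
\[T^{\varepsilon}h^{\delta}T^{-\varepsilon},\qquad \varepsilon,\delta\in\{\pm1\}.\]
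Let $g$ be the vertex at which this $h^\delta$ starts. Then $gt^{-\varepsilon}$ and $gh^{\delta}t^{-\varepsilon}$ lie in the same wall. This wall is strictly below the height of $g$ if $\varepsilon=1$, and strictly above if $\varepsilon=-1$. Translating by $g^{-1}$, we obtain $h^\delta\in M_-$ in the first case and $h^\delta\in M_+$ in the second. This proves \eqref{eq-union}.
\end{proof}

\subsection{Homomorphisms onto $\Z$}

\begin{proof}[Proof of Theorem \ref{thm-law}]
Let $\chi:G\to\Z$ be the projection, with the sign given by Proposition \ref{prop-low}, and let $\tau$ be the generator of $\Z$ with $\chi(\tau)=1$. For a letter $s$ and $i\in\Z$, put $s_{[i]}=\tau^is\tau^{-i-\chi(s)}\in M$. A word representing an element of $M$ is equal in $G$ to the telescoping product of the $s_{[\chi(p)]}$, where $s$ runs through its letters and $p$ is the prefix preceding $s$. By Proposition \ref{prop-low}, $M$ is therefore generated by the $s_{[i]}$ with $i<\mu$.

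Choose $j\ge0$ so large that the subgroup $B$ generated by the $s_{[i]}$ with $-j\le i<\mu$ contains the finitely many elements $s_{[\mu]}$. Since $\tau s_{[i]}\tau^{-1}=s_{[i+1]}$, we have $\tau B\tau^{-1}\subset B$ and $M=\bigcup_{i\ge0}\tau^{-i}B\tau^i$.

If $M$ is locally finite, then $B$ is finite, so $\tau B\tau^{-1}=B$ and $M=B$ is finite.
\end{proof}

As in \cite{CLB}, this gives one half of Theorem \ref{thm-main}.

\begin{cor}\label{cor-nilp}
A finitely generated, lacunary presented, nilpotent-by-cyclic group is finitely presented.
\end{cor}

\begin{proof}
If the cyclic quotient is finite, the group is finitely generated and virtually nilpotent, hence finitely presented. Otherwise Theorem \ref{thm-law} applies, since solvable groups satisfy a law. The group is then an ascending HNN-extension of a finitely generated nilpotent group, and is again finitely presented.
\end{proof}

\section{Metabelian groups}\label{sec-metab}

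\subsection{Loops in $\Z^d$}

Identify $F/F'$ with $\Z^d\subset\R^d$, where $S$ corresponds to the standard basis, and write $\bar u$ for the image of a word $u$. We denote the Euclidean norm by $\|\cdot\|$ and the maximum norm by $\|\cdot\|_\infty$. A word traces a path from $0$ in $\Z^d$, whose \textbf{vertices} are the images of its prefixes. The word $u$ is \textbf{closed} if $\bar u=0$. It is \textbf{geodesic} if it does not contain both a letter and its inverse; the Euclidean norm increases strictly along such a word.

For an integer $m\ge0$, let $L_m\le F$ be the subgroup of elements represented by closed words all of whose vertices have squared norm at most $m$. Thus $L_0=1$ and $\bigcup_mL_m=F'$. Let $A$ be the finite set of words $[x,y]=xyx^{-1}y^{-1}$, where $x,y$ are letters.

For each non-zero $v\in\Z^d$ choose a letter $t$ with $\langle v,\bar t\rangle=\|v\|_\infty$. Choose also a geodesic word $g_v$ with $\bar g_v=v$ that ends with $t$, and that also begins with $t$ when $\|v\|_\infty\ge2$. Let $g_0$ be the empty word.

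\begin{lem}\label{lem-loops}
For $m\ge1$, the group $L_m$ is contained in the subgroup generated by $L_{m-1}$ and the elements $g_vbg_v^{-1}$ with $b\in A$ and $\|v\|^2=m$.
\end{lem}

\begin{proof}
A closed word is the product of the Schreier generators $\sigma=g_{v-\bar x}\,x\,g_v^{-1}$, where $x$ runs through its letters and $v$ is the vertex reached after $x$. Consider one of these factors, for a word whose vertices have squared norm at most $m$. The integer $\|v\|^2-\|v-\bar x\|^2=2\langle v,\bar x\rangle-1$ is non-zero. Reversing the edge inverts $\sigma$, so we may assume that this integer is positive, that is, $\langle v,\bar x\rangle\ge1$.

If $\|v\|^2<m$, then $\sigma\in L_{m-1}$. Suppose that $\|v\|^2=m$, and write $g_v=gt$ with $t$ a letter. If $x=t$, then $\sigma=g_{v-\bar x}\,g^{-1}\in L_{m-1}$. Otherwise $\bar x$ and $\bar t$ are orthogonal, because both have inner product at least $1$ with $v$, and so $\|v-\bar x-\bar t\|^2\le m-2$. Hence in the identity
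\begin{equation}\label{eq-square}
\sigma=\bigl(g_{v-\bar x}\,t^{-1}x\,g^{-1}\bigr)\cdot g_v[t^{-1},x^{-1}]g_v^{-1}
\end{equation}
the first factor belongs to $L_{m-1}$.
\end{proof}

\subsection{A finitely presented metabelian cover}

In this subsection $G$ satisfies a law and is lacunary presented. For an integer $k\ge1$, let $U_k$ be the set of non-zero $v\in\R^d$ with the following property: every closed word of length $6$ is equal in $G$ to a closed word of length at most $k$ whose vertices $q$ all satisfy
\begin{equation}\label{eq-margin}
\langle v,q\rangle<\|v\|_\infty-\|v\|/k.
\end{equation}

\begin{lem}\label{lem-compact}
There is $k$ such that $U_k\cup-U_k=\R^d\smallsetminus\{0\}$.
\end{lem}

\begin{proof}
The sets $U_k$ are open, increase with $k$, and are invariant under positive scalars. By compactness of the unit sphere, it suffices to show that each $v\ne0$ lies in some $U_k\cup-U_k$. Define $\chi:F\to\R$ by $\chi(u)=\langle v,\bar u\rangle$, so that $\mu=\|v\|_\infty$. As there are finitely many words of length $6$, it is enough to check that, after possibly changing the sign of $v$, every closed word $c$ is equal in $G$ to a closed $\chi$-low word.

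If $\chi$ vanishes on $N$, fix the sign according to Proposition \ref{prop-low}; otherwise keep it. Let $t$ be a letter with $\chi(t)=\mu$. For a relation $z$, put $z^*=t^{-|z|}zt^{|z|}$. This is a relation with the same image in $\Z^d$ as $z$, and $\chi\le\max(0,\chi(z))$ on its prefixes.

The word $c$ is equal in $G$ to some $\chi$-low word $u$. If $\chi$ vanishes on $N$, this is Proposition \ref{prop-low}. If not, choose a relation $z$ with $\chi(z)<0$ and take $u=(z^*)^ic$ with $i$ large. In both cases the word $u\,(u^{-1}c)^*$ is closed and equal to $c$ in $G$. It is $\chi$-low, since $\chi\le\max(\chi(u),0)<\mu$ on the prefixes that extend $u$.
\end{proof}

\begin{prop}\label{prop-cover}
Every metabelian quotient $Q$ of $G$ is a quotient of a finitely presented metabelian group.
\end{prop}

\begin{proof}
Take $k$ as in Lemma \ref{lem-compact} and put $\rho=k(k+1)^2$. Let $H$ be the group generated by $S$ with the following finitely many relators:
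\begin{enumerate}
\item the relations of $G$ of length at most $k+6$;
\item the words $[a,g_vbg_v^{-1}]$ with $a,b\in A$, $v\in\Z^d$ and $\|v\|_\infty\le\rho$.
\end{enumerate}
They all hold in $Q$, so $H$ maps onto $Q$. We show by induction on $m$ that $L_m$ centralizes $A$ in $H$. It will follow that the image of $A$ lies in the center of $H'$. Since this center is normal in $H$ and $A$ normally generates $H'$, the group $H'$ will then be abelian, as required.

The case $m=0$ is trivial. For the inductive step, by Lemma \ref{lem-loops} it suffices to show that $a$ commutes in $H$ with $g_vbg_v^{-1}$ when $a,b\in A$ and $\|v\|^2=m$. By (2) we may assume that $\|v\|_\infty>\rho$. Then $g_v$ begins and ends with a letter $t$ such that $\langle v,\bar t\rangle=\|v\|_\infty$.

Suppose first that $v\in U_k$, and write $g_v=gt$. By (1), the word $tbt^{-1}$ is equal in $H$ to a closed word $c$ of length at most $k$ whose vertices $q$ satisfy \eqref{eq-margin}. So $g_vbg_v^{-1}=gcg^{-1}$ in $H$. The vertices of $gcg^{-1}$ are those of $g$, which have norm less than $\|v\|$, and the points $v-\bar t+q$, for which
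\begin{align*}
\|v-\bar t+q\|^2&=m+2\bigl(\langle v,q\rangle-\|v\|_\infty\bigr)+\|q-\bar t\|^2\\
&<m-2\|v\|/k+(k+1)^2<m.
\end{align*}
Thus $gcg^{-1}\in L_{m-1}$, and it commutes with $a$ in $H$ by induction.

Otherwise $-v\in U_k$. The word $g_v^{-1}$ is geodesic, has image $-v$, and ends with $t^{-1}$. The same computation, with $(-v,g_v^{-1},t^{-1},a)$ in place of $(v,g_v,t,b)$, shows that $g_v^{-1}ag_v$ is equal in $H$ to an element of $L_{m-1}$. By induction it commutes with $b$, so again $a$ commutes with $g_vbg_v^{-1}$.
\end{proof}

\subsection{The dichotomy}

\begin{proof}[Proof of Theorem \ref{thm-metab}]
Let $Q$ be a metabelian quotient. By Proposition \ref{prop-cover} we have $Q=H/K$ with $H$ finitely presented and metabelian. It remains to see that $K$ is finitely generated as a normal subgroup, for which we recall the argument of Hall \cite{Hall}. The group $H'$ is a finitely generated module over $\Z[H/H']$, and this ring is noetherian by Hilbert's basis theorem. So the submodule $K\cap H'$ is finitely generated. The group $K/(K\cap H')$ is finitely generated as well, since it embeds in $H/H'$.
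\end{proof}

Together with Corollary \ref{cor-nilp}, the next statement completes the proof of Theorem \ref{thm-main}. The central extension is handled as in \cite{CLB}.

\begin{cor}
A finitely generated, lacunary presented, center-by-metabelian group $G$ is finitely presented.
\end{cor}

\begin{proof}
The group $G$ is solvable, so it satisfies a law, and $G/G''$ is finitely presented by Theorem \ref{thm-metab}. Since $G$ is finitely generated, $G''$ is the normal closure of a finite set. As $G''$ is central, it is a finitely generated abelian group. Thus both $G''$ and $G/G''$ are finitely presented, and so is $G$.
\end{proof}

\begin{thebibliography}{BCGS14}

\bibitem[BCGS14]{BCGS} R.~Bieri, Y.~Cornulier, L.~Guyot and R.~Strebel, \emph{Infinite presentability of groups and condensation}, J. Inst. Math. Jussieu \textbf{13} (2014), 811--848.

\bibitem[BG84]{BG84} R.~Bieri and J.~R.~J.~Groves, \emph{The geometry of the set of characters induced by valuations}, J. Reine Angew. Math. \textbf{347} (1984), 168--195.

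\bibitem[BNS87]{BNS} R.~Bieri, W.~D.~Neumann and R.~Strebel, \emph{A geometric invariant of discrete groups}, Invent. Math. \textbf{90} (1987), 451--477.

\bibitem[Bow98]{Bow} B.~H.~Bowditch, \emph{Continuously many quasiisometry classes of 2-generator groups}, Comment. Math. Helv. \textbf{73} (1998), 232--236.

\bibitem[BS78]{BS78} R.~Bieri and R.~Strebel, \emph{Almost finitely presented soluble groups}, Comment. Math. Helv. \textbf{53} (1978), 258--278.

\bibitem[BS80]{BS80} R.~Bieri and R.~Strebel, \emph{Valuations and finitely presented metabelian groups}, Proc. London Math. Soc. (3) \textbf{41} (1980), 439--464.

\bibitem[CLB19]{CLB} Y.~Cornulier and A.~Le~Boudec, \emph{Densely related groups}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{28} (2019), 619--653. Statement numbers refer to arXiv:1610.09469, version dated August 7, 2017.

\bibitem[Hal54]{Hall} P.~Hall, \emph{Finiteness conditions for soluble groups}, Proc. London Math. Soc. (3) \textbf{4} (1954), 419--436.

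\bibitem[Jay26]{Jay} A.~Jayadevan, \emph{Finite presentations of metabelian groups: effective enumeration via Laurent relations}, arXiv:2609.10281 (2026).

\bibitem[Str13]{Str} R.~Strebel, \emph{Notes on the Sigma invariants}, version 2, arXiv:1204.0214 (2013).

\end{thebibliography}

\end{document}
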